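\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\x{\mathbf{x}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\gr{\operatorname{gr}}
\def\lin{\operatorname{lin}}
\def\soc{\operatorname{soc}}
\def\Ltensor{\otimes^{\mathbf{L}}}

\begin{document}

\title{On socles of tensor products and a conjecture of Gerko}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerko conjectured that a local ring with $\m^{n+1}=0$ is Koszul if it has $n$ non-free strongly Tor-independent modules. We prove this conjecture by determining the socle series of the tensor products of the syzygies of these modules. We also extend the result to Cohen--Macaulay rings of any dimension, and give examples concerning the hypotheses.
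\end{abstract}

\maketitle

\section{Introduction}

In what follows $(R,\m,k)$ is a commutative Noetherian local ring, and every $R$-module is finitely generated. Unadorned tensor products are taken over $R$.

Modules $M_1,\dots,M_n$ are \emph{strongly Tor-independent} if the derived tensor product of every subfamily has homology in degree zero only. Gerko introduced this notion in his study of semidualizing modules. He proved that an Artinian ring with $n$ non-free strongly Tor-independent modules has $\m^n\neq 0$, and that in the extremal case $\m^{n+1}=0$ the Poincar\'e series of $k$ is $1/\prod_{i=1}^n(1-d_it)$ for some positive integers $d_i$; see \cite[4.5]{Ge}. He then proposed the following; see \cite[Section 4]{Ge}.

\begin{conj}[Gerko]\label{conj}
If $\m^{n+1}=0$ and $R$ has $n$ non-free strongly Tor-independent modules, then $R$ is Koszul, in the sense that the Yoneda algebra $\Ext_R(k,k)$ is generated by $\Ext^1_R(k,k)$.
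\end{conj}

The model case is a tensor product of $n$ algebras with square-zero maximal ideals, and the conjecture predicts that every extremal ring shares the Koszul property of this model. The case $n=1$ is immediate. For $n=2$ one has $\m^3=0$; here Huneke, \c{S}ega and Vraciu \cite[Section 2]{HSV}, building on work of Lescot \cite{Le}, described the socle, the Hilbert function and the Betti numbers, and they needed only finitely many vanishing Tor modules. Gerko \cite{Ge} obtained further structural results when the modules arise from a chain of semidualizing modules. More recently, Altmann and Sather-Wagstaff \cite{AS} bounded $n$ by the embedding codepth over an arbitrary local ring. We know of no earlier proof of Conjecture \ref{conj} for general $n$.

Our purpose is to prove the conjecture in a stronger form, which concerns the associated graded ring $\gr R$ and the modules themselves; see Corollary \ref{corGerko}.

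\begin{thm}\label{thmintro}
Let $n\geq 1$. Assume $\m^{n+1}=0$, and let $M_1,\dots,M_n$ be non-free strongly Tor-independent $R$-modules. Then:
\begin{enumerate}[\rm(i)]
\item $\gr R$ is a Koszul algebra, and $\Ext_R(k,k)$ is generated by $\Ext^1_R(k,k)$.
\item $(0:_R\m^b)=\m^{n+1-b}$ for $0\leq b\leq n+1$.
\item The linear part of the minimal free resolution of each $M_i$ is acyclic.
\item $\gr R$ has Hilbert series $\prod_{i=1}^n(1+d_it)$, where the $d_i$ are positive integers.
\end{enumerate}
\end{thm}

The main step is Theorem \ref{thmsocle}, which shows that the socle series and the $\m$-adic filtration coincide on each tensor product of syzygies of the $M_i$. An injective map automatically respects socle series. Hence the exact sequences furnished by Tor-independence stay exact after passing to associated graded modules; see Theorem \ref{thmlin}.

In Section 3 we treat Cohen--Macaulay rings in which $\m^{n+1}$ lies in a parameter ideal, assuming only that high Tor modules vanish. The tangent cone of such a ring turns out to be Cohen--Macaulay and Koszul, and the ring is a complete intersection if it is Gorenstein. Section 4 shows, among other things, that Theorem \ref{thmintro} fails if $\m^{n+1}=0$ is weakened to $\m^{n+2}=0$, or if the modules are only pairwise Tor-independent.

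\section{Preliminary remarks, main theorems and consequences}

For an $R$-module $M$ we write $\Omega^sM$ for its $s$-th syzygy in a minimal free resolution, $\beta_s(M)$ for its Betti numbers, and $P_M(t)=\sum_s\beta_s(M)t^s$. We set $\gr M=\bigoplus_{j\geq0}\m^jM/\m^{j+1}M$ and denote the Hilbert series of $\gr M$ by $H_M(t)$. A standard graded $k$-algebra is \emph{Koszul} if $k$ has a linear free resolution over it; such an algebra is defined by quadrics.

\begin{dfn}[\cite{Ge}]\label{dfn}
A family of $R$-modules $L_1,\dots,L_c$ is \emph{strongly Tor-independent} if
\[
\Tor_q^R\Big(L_j,\bigotimes_{i\in S}L_i\Big)=0
\]
for all $q\geq1$, all $S\subseteq\{1,\dots,c\}$ and all $j\notin S$. By induction on $|S|$, this is equivalent to the condition on derived tensor products given in the introduction.
\end{dfn}

\subsection*{Some remarks on syzygies and linear parts.}
The first two remarks underlie Gerko's bound as well; cf.\ \cite[4.5]{Ge} and \cite[Section 4]{AS}.

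\begin{rmk}\label{rmkops}
Each of the following operations preserves strong Tor-independence: deleting a member, adjoining $R$, replacing two members by their tensor product, and replacing a member $L$ by $\Omega L$. The first three are clear from the description by derived tensor products. For the last one, use $\Tor_q^R(\Omega L,Y)\cong\Tor_{q+1}^R(L,Y)$ for $q\geq 1$, where $Y$ is a tensor product of other members.
\end{rmk}

\begin{rmk}\label{rmkdrop}
Suppose $\Tor_1^R(M,X)=0$, and let $G\to M$ be a minimal free cover. There is an exact sequence
\begin{equation}\label{ses}
0\to\Omega M\otimes X\to G\otimes X\to M\otimes X\to0,
\end{equation}
and we regard $\Omega M\otimes X$ as a submodule of $\m(G\otimes X)$. An element $v\in\Omega M$ has coordinates in $\m$ with respect to a basis of $G$. This gives:
\begin{enumerate}[\rm(i)]
\item If $u\in X$ and $\m^bu=0$ with $b\geq1$, then $\m^{b-1}(v\otimes u)=0$ in $\Omega M\otimes X$.
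\item If $\m^{a+1}X=0$, then $\m^a(\Omega M\otimes X)=0$.
\end{enumerate}
\end{rmk}

\begin{rmk}\label{rmklin}
Let $(F,\partial)$ be a complex of finite free $R$-modules with $\partial F\subseteq\m F$. Its \emph{linear part} $\lin F$ is the complex of graded free $\gr R$-modules with terms $(\gr F_s)(-s)$, whose matrices are those of $\partial$ read modulo $\m^2$; see \cite{HI}. If $F'$ is another such complex, then $\lin(F\otimes F')\cong\lin F\otimes_{\gr R}\lin F'$. For an $R$-module $X$, the complex $\lin F\otimes_{\gr R}\gr X$ has terms $\gr(F_s\otimes X)(-s)$, and its differential is induced by $\partial\otimes X$.

We recall a standard fact. Suppose $F$ is a minimal free resolution of $k$ and $\lin F$ is acyclic. Then $\Ext_R(k,k)$ is generated in degree one. Indeed, $\lin F$ has no nonzero boundaries in homological and internal degree $s+1$, so the map
\[
\overline{\partial}\colon F_{s+1}\otimes k\longrightarrow(\m/\m^2)\otimes_k(F_s\otimes k)
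\]
is injective for each $s\geq0$. Let $\xi\in\Ext^1_R(k,k)=\Hom_k(\m/\m^2,k)$ and $f\in\Ext^s_R(k,k)=\Hom_R(F_s,k)$. Up to sign, $\xi f$ is the image of $f$ under the connecting homomorphism of the extension $\xi$, and this image is $(\xi\otimes f)\circ\overline{\partial}$. Thus the product $\Ext^1_R(k,k)\otimes_k\Ext^s_R(k,k)\to\Ext^{s+1}_R(k,k)$ is, up to sign, the $k$-dual of $\overline\partial$, and it is surjective.
\end{rmk}

\subsection*{The two main theorems.}
In this subsection the ring is arbitrary, and the bound on the Loewy length is imposed on a module $X$. This generality is what makes an induction possible. The technique of using a vanishing Tor to carry a colon condition along a minimal resolution goes back to Burch \cite{Bu}; see also \cite[2.5 and 2.8]{CK}, where it yields annihilators of syzygies. We apply it to two consecutive syzygies at once.

\begin{thm}\label{thmsocle}
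Let $c\geq0$, and let $X,M_1,\dots,M_c$ be $R$-modules such that:
\begin{enumerate}[\rm(i)]
\item $\m^{c+1}X=0$.
\item None of $M_1,\dots,M_c$ is free.
\item $X,M_1,\dots,M_c$ are strongly Tor-independent.
\end{enumerate}
Then $(0:_X\m^b)=\m^{c+1-b}X$ for $0\leq b\leq c+1$.
\end{thm}

\begin{proof}
The cases $b=0$ and $b=c+1$ follow from (i), and so does the inclusion $\m^{c+1-b}X\subseteq(0:_X\m^b)$. In particular the theorem holds for $c=0$. We use induction on $c$, and assume $1\leq b\leq c$.

Set $N=\Omega M_c$, which is nonzero by (ii), and let $F\to N$ be a minimal free cover. Put $Y=N\otimes X$ and $Y'=\Omega N\otimes X$. By Remark \ref{rmkops} we have $\Tor_1^R(M_c,X)=0=\Tor_1^R(N,X)$. So Remark \ref{rmkdrop} gives $\m^cY=0=\m^cY'$ and an exact sequence
\[
0\to Y'\to F\otimes X\to Y\to0\quad\text{with}\quad Y'\subseteq\m(F\otimes X).
\]
By Remark \ref{rmkops} again, each of $Y$ and $Y'$ forms a strongly Tor-independent family together with $M_1,\dots,M_{c-1}$. The induction hypothesis therefore yields
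\begin{equation}\label{eqind}
(0:_Y\m^{b-1})=\m^{c+1-b}Y\quad\text{and}\quad(0:_{Y'}\m^{b})=\m^{c-b}Y'.
\end{equation}

Let $u\in(0:_X\m^b)$. Choose an element $e$ of a basis of $F$, and let $v\in N$ be its image. By Remark \ref{rmkdrop}(i), applied to $M_c$, the element $v\otimes u\in Y$ is killed by $\m^{b-1}$. By the first equality in \eqref{eqind} it lies in $\m^{c+1-b}Y$. Hence it is the image of some $w\in\m^{c+1-b}(F\otimes X)$, and
\[
e\otimes u-w\in Y'.
\]
Now $\m^bw=0$ by (i), so $\m^b$ kills $e\otimes u-w$. The second equality in \eqref{eqind} shows that
\[
e\otimes u-w\in\m^{c-b}Y'\subseteq\m^{c+1-b}(F\otimes X).
\]
Therefore $e\otimes u\in\m^{c+1-b}(F\otimes X)$. Reading off the $e$-coordinate, we get $u\in\m^{c+1-b}X$.
\end{proof}

The second theorem converts this information on socles into the exactness of linear parts.

\begin{thm}\label{thmlin}
Let $c\geq1$, and let $X,M_1,\dots,M_{c-1},M$ be $R$-modules such that:
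\begin{enumerate}[\rm(i)]
\item $\m^{c+1}X=0$.
\item None of $M_1,\dots,M_{c-1}$ is free.
\item $X,M_1,\dots,M_{c-1},M$ are strongly Tor-independent.
\end{enumerate}
Let $F$ be a minimal free resolution of $M$. Then $\lin F\otimes_{\gr R}\gr X$ is acyclic, with zeroth homology $\gr(M\otimes X)$. In particular,
\[
H_{M\otimes X}(t)=P_M(-t)\,H_X(t).
\]
\end{thm}

\begin{proof}
Put $Y_s=\Omega^sM\otimes X$ for $s\geq0$. By Remarks \ref{rmkops} and \ref{rmkdrop}, there are exact sequences
\[
0\to Y_{s+1}\to F_s\otimes X\to Y_s\to0,
\]
in which $Y_{s+1}\subseteq\m(F_s\otimes X)$ and $\m^cY_{s+1}=0$. Moreover, $Y_{s+1},M_1,\dots,M_{c-1}$ are strongly Tor-independent. We claim that
\begin{equation}\label{eqstrict}
Y_{s+1}\cap\m^{j+1}(F_s\otimes X)=\m^jY_{s+1}\quad\text{for all }s,j\geq0.
\end{equation}
The right side is contained in the left side, and both are zero if $j\geq c$. If $j<c$, then the left side is killed by $\m^{c-j}$, by (i). Theorem \ref{thmsocle}, applied to $Y_{s+1}$ with $c-1$ in place of $c$, gives $(0:_{Y_{s+1}}\m^{c-j})=\m^jY_{s+1}$. This proves the claim.

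The map $\gr(F_s\otimes X)\to\gr Y_s$ is surjective, and its kernel in degree $j$ is
\[
\big(Y_{s+1}\cap\m^j(F_s\otimes X)\big)\big/\big(Y_{s+1}\cap\m^{j+1}(F_s\otimes X)\big).
\]
This is zero for $j=0$, and by \eqref{eqstrict} it equals $\m^{j-1}Y_{s+1}/\m^jY_{s+1}$ for $j\geq1$. We obtain exact sequences of graded $\gr R$-modules
\[
0\to(\gr Y_{s+1})(-1)\to\gr(F_s\otimes X)\to\gr Y_s\to0.
\]
The composite $F_{s+1}\otimes X\to Y_{s+1}\to F_s\otimes X$ is $\partial\otimes X$. So, by Remark \ref{rmklin}, splicing these sequences produces $\lin F\otimes_{\gr R}\gr X$, and the first assertion follows. Only finitely many terms of this complex are nonzero in each internal degree, and taking Euler characteristics gives the formula.
\end{proof}

\subsection*{Consequences of Theorems \ref{thmsocle} and \ref{thmlin}.}
We first compute Hilbert series in the setting of Theorem \ref{thmsocle}, and then specialize to $X=R$.

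\begin{cor}\label{corHilb}
In the setting of Theorem \ref{thmsocle}, assume $X\neq0$. Set $N_i=\Omega M_i$, and let $L^{(i)}$ be the linear part of a minimal free resolution of $N_i$. For $S\subseteq\{1,\dots,c\}$ set $X_S=X\otimes\bigotimes_{i\in S}N_i$. Then:
\begin{enumerate}[\rm(i)]
\item $\m^{c+1-|S|}X_S=0$.
\item If $j\notin S$, then $L^{(j)}\otimes_{\gr R}\gr X_S$ is acyclic, with zeroth homology $\gr X_{S\cup\{j\}}$.
\item There are positive integers $d_1,\dots,d_c$ such that
\[
P_{N_i}(t)=\frac{\beta_0(N_i)}{1-d_it}\quad\text{and}\quad H_X(t)=\beta_0(X)\prod_{i=1}^c(1+d_it).
\]
\end{enumerate}
\end{cor}

\begin{proof}
By Remark \ref{rmkops}, the module $X_S$ and the $M_i$ with $i\notin S$ are strongly Tor-independent. Hence (i) follows from Remark \ref{rmkdrop}(ii) by induction on $|S|$. For (ii), apply Theorem \ref{thmlin} with $c-|S|$ in place of $c$, with $X_S$ in place of $X$, with $M=N_j$, and with the non-free modules $M_i$ for $i\notin S\cup\{j\}$. The same theorem gives
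\begin{equation}\label{eqH}
H_{X_{S\cup\{j\}}}(t)=P_{N_j}(-t)\,H_{X_S}(t).
\end{equation}

Let $T=\{1,\dots,c\}$. By (i), $X_T$ is a $k$-vector space, of dimension $\beta_0(X)\prod_i\beta_0(N_i)\neq0$. Fix $j$ and put $Z=X_{T\setminus\{j\}}$. Then $Z\neq 0$ and $\m^2Z=0$. Theorem \ref{thmsocle}, applied to $Z$ and $M_j$, shows that $\m Z=\soc(Z)\neq0$. So $H_Z(t)=\beta_0(Z)(1+d_jt)$ for a positive rational number $d_j$. As $\dim_kX_T=\beta_0(N_j)\beta_0(Z)$, equation \eqref{eqH} gives $P_{N_j}(t)=\beta_0(N_j)/(1-d_jt)$. Since $\beta_0(N_j)d_j^{\,s}$ is an integer for every $s$, the number $d_j$ is an integer. Finally, repeated use of \eqref{eqH} gives $\dim_kX_T=H_X(t)\prod_iP_{N_i}(-t)$, which is the formula for $H_X(t)$.
\end{proof}

\begin{cor}\label{corGerko}
Theorem \ref{thmintro} holds, and hence so does Conjecture \ref{conj}. Moreover, with $d_i$ as in Theorem \ref{thmintro}{\rm(iv)}, one has $\beta_{s+1}(M_i)=d_i\beta_s(M_i)$ for all $s\geq1$, and $P_k(t)=1/\prod_{i=1}^n(1-d_it)$.
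\end{cor}

\begin{proof}
We take $X=R$ and $c=n$. Parts (ii) and (iii) of Theorem \ref{thmintro} are then given by Theorems \ref{thmsocle} and \ref{thmlin}, respectively. Part (iv) and the assertion on $\beta_s(M_i)$ are given by Corollary \ref{corHilb}(iii).

It remains to prove part (i) and the formula for $P_k(t)$. We use the notation of Corollary \ref{corHilb}, and claim that $L^{(1)}\otimes_{\gr R}\cdots\otimes_{\gr R}L^{(j)}$ is a free resolution of $\gr(N_1\otimes\cdots\otimes N_j)$ for each $j$. Tensoring with the bounded below free complex $L^{(j)}$ preserves quasi-isomorphisms, so the claim follows from Corollary \ref{corHilb}(ii) by induction on $j$.

By Corollary \ref{corHilb}(i), $N_1\otimes\cdots\otimes N_n\cong k^a$, where $a=\prod_i\beta_0(N_i)\geq1$. Let $F^{(i)}$ and $G$ be minimal free resolutions of $N_i$ and $k$. The $N_i$ are strongly Tor-independent, so $F^{(1)}\otimes\cdots\otimes F^{(n)}$ is a minimal free resolution of $k^a$, and hence is isomorphic to $G^{\oplus a}$. Comparing ranks gives Gerko's formula for $P_k(t)$. Passing to linear parts gives
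\[
(\lin G)^{\oplus a}\cong L^{(1)}\otimes_{\gr R}\cdots\otimes_{\gr R}L^{(n)}.
\]
By the claim, $\lin G$ is a linear free resolution of $k$ over $\gr R$. Thus $\gr R$ is Koszul, and $\Ext_R(k,k)$ is generated in degree one by Remark \ref{rmklin}.
\end{proof}

\section{Some extensions to Cohen--Macaulay rings}

In this section we allow positive dimension and weaken the vanishing hypothesis. Call $M_1,\dots,M_n$ \emph{eventually Tor-independent} if the derived tensor product of every subfamily has bounded homology. For two modules this says that $\Tor_q^R(M_1,M_2)=0$ for $q\gg0$. We prepare two lemmas for the proof of Theorem \ref{thmCM}.

\begin{lem}\label{lemsyz}
Let $R$ be Cohen--Macaulay of dimension $d$, and let $M_1,\dots,M_n$ be eventually Tor-independent modules of infinite projective dimension. There are syzygies $N_i=\Omega^{s_i}M_i$ with the following property:
\begin{equation}\label{star}
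\begin{gathered}
N_1,\dots,N_n\text{ are strongly Tor-independent, and}\\
\textstyle\bigotimes_{i\in S}N_i\text{ is maximal Cohen--Macaulay for every }S.
\end{gathered}
\end{equation}
Property \eqref{star} persists if any $N_i$ is replaced by $\Omega N_i$.
\end{lem}

\begin{proof}
Replacing a member $M$ by $\Omega M$ preserves eventual Tor-independence. To see this, tensor $0\to\Omega M\to G\to M\to0$, where $G$ is free, with the derived tensor product of a subfamily of the other members.

Suppose $N_1,\dots,N_{j-1}$ have been chosen and satisfy \eqref{star}. Let $Y$ range over the tensor products of their subfamilies, including the empty product $R$. There is an integer $q_0\geq 0$ with $\Tor_q^R(M_j,Y)=0$ for all $q>q_0$ and all such $Y$. For $s\geq q_0$ we then have $\Tor^R_{q}(\Omega^sM_j,Y)=0$ for all $q\geq 1$, and exact sequences
\[
0\to\Omega^{s+1}M_j\otimes Y\to Y^{\beta_s(M_j)}\to\Omega^sM_j\otimes Y\to0.
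\]
By the depth lemma, $\Omega^sM_j\otimes Y$ has depth at least $\min\{d,s-q_0\}$. So we may take $s_j=q_0+d$. The last assertion follows from Remark \ref{rmkops}, the sequence \eqref{ses} and the depth lemma.
\end{proof}

The next lemma uses two known results. The first is the criterion of Valabrega and Valla \cite{VV}: if $\x$ is a regular sequence of elements of $\m\setminus\m^2$ and $(\x)\cap\m^j=(\x)\m^{j-1}$ for all $j\geq1$, then the initial forms $\x^*$ are a regular sequence on $\gr R$. The second is due to Backelin and Fr\"oberg \cite{BF}: a standard graded algebra is Koszul if its quotient by a regular sequence of linear forms is Koszul.

\begin{lem}\label{lemlift}
Let $\x$ be a regular sequence in $\m$ whose images in $\m/\m^2$ are linearly independent, and set $\overline R=R/(\x)$. If $\gr\overline R$ is Koszul, then $\x^*$ is a regular sequence on $\gr R$, the natural map $\gr R/(\x^*)\to\gr\overline R$ is bijective, and $\gr R$ is Koszul.
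\end{lem}

\begin{proof}
In degree $j\geq1$ the natural map is the surjection
\[
\m^j/\big((\x)\m^{j-1}+\m^{j+1}\big)\to\m^j/\big((\x)\cap\m^j+\m^{j+1}\big).
\]
It is bijective for $j=1$. It is also bijective for $j=2$, because linear independence gives $(\x)\cap\m^2=(\x)\m$. As $\gr\overline R$ is defined by quadrics, the map is bijective in all degrees. Consequently
\[
(\x)\cap\m^j=(\x)\m^{j-1}+\big((\x)\cap\m^{j+1}\big)\quad\text{for all }j\geq1.
\]
Iterating this equality and using Krull's intersection theorem, we get $(\x)\cap\m^j=(\x)\m^{j-1}$. Now the two results quoted above apply.
\end{proof}

Recall that a nonzero maximal Cohen--Macaulay module is \emph{Ulrich} if its multiplicity equals its minimal number of generators.

\begin{thm}\label{thmCM}
Let $R$ be Cohen--Macaulay of dimension $d$, and let $n\geq1$. Assume:
\begin{enumerate}[\rm(i)]
\item $\m^{n+1}\subseteq(\x)$ for some system of parameters $\x=x_1,\dots,x_d$.
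\item $R$ has $n$ eventually Tor-independent modules of infinite projective dimension.
\end{enumerate}
Then $\gr R$ is Cohen--Macaulay and Koszul, $R$ has an Ulrich module, and there are positive integers $d_1,\dots,d_n$ such that
\[
H_R(t)=\frac{\prod_{i=1}^n(1+d_it)}{(1-t)^d}.
\]
\end{thm}

\begin{proof}
Choose $N_1,\dots,N_n$ as in Lemma \ref{lemsyz}, and set $\overline R=R/(\x)$. The sequence $\x$ is regular on every product $N_S=\bigotimes_{i\in S}N_i$, so $\overline R\Ltensor_RN_S\simeq N_S/\x N_S$. This has two consequences. First, $\overline R,N_1,\dots,N_n$ are strongly Tor-independent over $R$. Second, the modules $N_i/\x N_i$ are strongly Tor-independent over $\overline R$. The latter modules are not free over $\overline R$, since they have the same Betti numbers as the $N_i$. By Theorem \ref{thmintro}, $\gr\overline R$ is Koszul, with Hilbert series $\prod_i(1+d_it)$.

Set $U=\Omega N_1\otimes\cdots\otimes\Omega N_n$. This module is nonzero, and it is maximal Cohen--Macaulay by Lemma \ref{lemsyz}. Corollary \ref{corHilb}(i), applied over $R$ with $X=\overline R$, shows that $\m U=\x U$. Therefore $\m^jU=(\x)^jU$ for all $j$, and the multiplicity of $U$ equals the length of $U/\x U=U/\m U$. So $U$ is Ulrich.

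Suppose the images of the $x_i$ in $\m/\m^2$ are linearly dependent. After renumbering, we have $x_d\in(x_1,\dots,x_{d-1})+\m^2$. Then $\m U=(x_1,\dots,x_{d-1})U+\m^2U$, and Nakayama's lemma gives $\m U=(x_1,\dots,x_{d-1})U$. This contradicts $\dim U=d$. Hence Lemma \ref{lemlift} applies, and it yields the remaining assertions.
\end{proof}

\begin{cor}\label{corGor}
In the setting of Theorem \ref{thmCM}, the ring $R$ has multiplicity $\prod_i(1+d_i)$, embedding codimension $\sum_id_i$ and type $\prod_id_i$. If $R$ is Gorenstein, then it is a complete intersection of codimension $n$ and multiplicity $2^n$.
\end{cor}

\begin{proof}
The first two values can be read from $H_R(t)$. By Theorem \ref{thmintro}(ii), the socle of $\overline R=R/(\x)$ is $\m^n\overline R$, which has dimension $\prod_id_i$. If $R$ is Gorenstein, then every $d_i$ equals $1$. By Corollary \ref{corGerko}, the Poincar\'e series of $k$ over $\overline R$ is then $(1-t)^{-n}$. So $\overline R$ is Artinian of embedding dimension $n$, and the second Betti number of $k$ over $\overline R$ is $\binom n2+n$. This characterizes complete intersections by \cite[2.3.3]{BH}, and the property lifts to $R$ by \cite[2.3.4]{BH}.
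\end{proof}

\section{Some examples concerning the hypotheses}

We begin by checking that the integers $d_i$ in Theorem \ref{thmintro} are subject to no further restriction.

\begin{ex}\label{exmodel}
Let $A_1,\dots,A_n$ be finite-dimensional local $k$-algebras with residue field $k$ and nonzero maximal ideals $\m_1,\dots,\m_n$. Set $R=A_1\otimes_k\cdots\otimes_kA_n$ and $M_i=R/\m_iR$. For a subset $S$, the derived tensor product of the $M_i$ with $i\in S$ is $k\Ltensor_{A_S}R$, where $A_S$ is the tensor product over $k$ of the corresponding $A_i$. Since $R$ is free over $A_S$, the non-free modules $M_i$ are strongly Tor-independent. If $\m_i^2=0$ and $\dim_k\m_i=d_i$ for each $i$, then $\m^{n+1}=0$ and $H_R(t)=\prod_i(1+d_it)$.
\end{ex}

The rings in Theorem \ref{thmintro} need not be of this form.

\begin{ex}
Let $R=\mathbb R[x,y]/(xy,x^2-y^2)$, so that $\m^3=0$. The minimal free resolution of $M_1=R/(x)$ is given alternately by multiplication by $x$ and by $y$. On $M_2=R/(x+y)\cong\mathbb R[x]/(x^2)$ these elements act as $x$ and $-x$. Hence $\Tor_q^R(M_1,M_2)=0$ for $q\geq1$. As $(ax+by)^2=(a^2+b^2)x^2$ for $a,b\in\mathbb R$, no element of $\m\setminus\m^2$ has square zero. So $R$ is not a tensor product of two algebras with square-zero maximal ideals.

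The ring need not be isomorphic to $\gr R$ either. For instance, take $R=(\mathbb Z/4\mathbb Z)[y]/(y^2)$ with the Tor-independent modules $R/(2)$ and $R/(y)$.
\end{ex}

The exponent $n+1$ cannot be raised.

\begin{ex}
Let $R=k[x_1,\dots,x_n]/(x_1^3,x_2^2,\dots,x_n^2)$. By Example \ref{exmodel}, the $n$ modules $R/(x_i)$ are non-free and strongly Tor-independent. We have $\m^{n+2}=0$, but $R$ is not Koszul, since it has a minimal relation of degree three.
\end{ex}

Finally, pairwise Tor-independence does not suffice.

\begin{ex}
Let $R=k[x,y]/(x^3,y^2)$. Then $\m^4=0$ and $R$ is not Koszul. Consider the matrices
\[
\varphi=\begin{pmatrix}y&x\\x^2&y\end{pmatrix}\quad\text{and}\quad\psi=\begin{pmatrix}y&-x\\-x^2&y\end{pmatrix}.
\]
They form a matrix factorization of $y^2-x^3$, and $y^2$ is a nonzerodivisor on $k[x,y]/(y^2-x^3)$. So they give a periodic minimal free resolution over $R$ of the cokernel $M_3$ of $\varphi$.

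Set $M_1=R/(x)$ and $M_2=R/(y)$; these are Tor-independent by Example \ref{exmodel}. On $M_1=k[y]/(y^2)$ both matrices act as multiplication by $y$. On $M_2=k[x]/(x^3)$ both matrices have kernel and image equal to $(x)\oplus(x^2)$. Hence $\Tor_q^R(M_3,M_1)=0=\Tor_q^R(M_3,M_2)$ for $q\geq1$. Thus $M_1,M_2,M_3$ are non-free and pairwise Tor-independent, while the conclusion of Conjecture \ref{conj} fails for $n=3$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AS} H.~Altmann and S.~K.~Sather-Wagstaff, \emph{On Gerko's strongly Tor-independent modules}, arXiv:2012.03361.

\bibitem{BF} J.~Backelin and R.~Fr\"oberg, \emph{Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl. \textbf{30} (1985), 85--97.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1998.

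\bibitem{Bu} L.~Burch, \emph{On ideals of finite homological dimension in local rings}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 941--948.

\bibitem{CK} O.~Celikbas and T.~Kobayashi, \emph{On a class of Burch ideals and a conjecture of Huneke and Wiegand}, arXiv preprint, 2020.

\bibitem{Ge} A.~Gerko, \emph{On the structure of the set of semidualizing complexes}, Illinois J. Math. \textbf{48} (2004), 965--976.

\bibitem{HI} J.~Herzog and S.~Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra \textbf{201} (2005), 154--188.

\bibitem{HSV} C.~Huneke, L.~M.~\c{S}ega and A.~N.~Vraciu, \emph{Vanishing of Ext and Tor over some Cohen--Macaulay local rings}, Illinois J. Math. \textbf{48} (2004), 295--317.

\bibitem{Le} J.~Lescot, \emph{Asymptotic properties of Betti numbers of modules over certain rings}, J. Pure Appl. Algebra \textbf{38} (1985), 287--298.

\bibitem{VV} P.~Valabrega and G.~Valla, \emph{Form rings and regular sequences}, Nagoya Math. J. \textbf{72} (1978), 93--101.

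\end{thebibliography}

\end{document}
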